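# The sharp uniqueness threshold for the Gross–Pitaevskii hierarchy on rectangular tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr and Sohinger proved that solutions of the Gross–Pitaevskii hierarchy on a rectangular $d$-torus are unique in the Klainerman–Machedon class of regularity $\alpha>(d-1)/2$. The space-time estimate behind their proof is false at the endpoint. We prove that uniqueness nevertheless holds at $\alpha=(d-1)/2$, for all $d\ge3$ and for bosonic solutions when $d=2$. We also prove that it fails for every $\alpha<(d-1)/2$, even among smooth bosonic solutions.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $\mathbb T=\prod_{i=1}^d\mathbb R/\frac{2\pi}{\theta_i}\mathbb Z$, with arbitrary $\theta_i>0$. The frequency lattice is $\mathbb L=\prod\theta_i\mathbb Z$. For real $\lambda\neq0$, the hierarchy is
$$i\partial_t\gamma^{(k)}+(\Delta_{x}-\Delta_{x'})\gamma^{(k)}=\lambda\sum_{j=1}^k\mathcal C_j\gamma^{(k+1)},\qquad k\ge1.\tag{1.1}$$
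Here $\gamma^{(k)}(t)$ is a kernel on $\mathbb T^k\times\mathbb T^k$. The collision operator, often written $B_{j,k+1}$, is $\mathcal C_j=\mathcal C_j^+-\mathcal C_j^-$. The operator $\mathcal C_j^+$ sets $x_{k+1}=x'_{k+1}=x_j$, and $\mathcal C_j^-$ sets $x_{k+1}=x'_{k+1}=x'_j$.

We identify a kernel with its coefficients in the basis $e^{i\sum(\eta_j\cdot x_j-\eta_j'\cdot x_j')}$, indexed by $\zeta=(\eta;\eta')\in\mathbb L^{2k}$. Put
$$\|\gamma\|_\alpha=\Big\|\prod_{i=1}^{2k}\langle\zeta_i\rangle^\alpha\,\gamma(\zeta)\Big\|_{\ell^2},\qquad M(\zeta)=\max_i\langle\zeta_i\rangle .$$
A *solution* has coefficients continuous in $t$ and satisfies (1.1) coefficientwise in $\mathcal D'(\mathbb R)$. For rough kernels, $\mathcal C_j\gamma$ means $\lim_{K\to\infty}\mathcal C_j(1_{M\le K}\gamma)$ in the same weak sense. Smooth product cutoffs would serve equally well.

A kernel is *symmetric* if it is invariant under simultaneous permutations of $x$ and $x'$. It is *bosonic* if it is invariant under separate permutations, as marginals of bosonic states and their limits are.

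The Klainerman–Machedon class $\mathcal A(\alpha)$ consists of the symmetric sequences such that every time has a neighbourhood $I$ and a constant $R$ with
$$\int_I\|\mathcal C_j\gamma^{(k+1)}(t)\|_\alpha\,dt\le R^{k+1}\qquad(1\le j\le k).\tag{1.2}$$
By compactness, this is the class $\widetilde{\mathcal A}(\alpha)$ of [HS].

### 1.2 Previous results

Klainerman and Machedon [KM] proved uniqueness under such a bound on $\mathbb R^3$ with $\alpha=1$. Kirkpatrick, Schlein and Staffilani [KSS] treated the square two-torus. Gressman, Sohinger and Staffilani [GSS] treated the cubic three-torus for $\alpha>1$ and posed $\alpha=1$ as an open problem.

The best result I know for $\mathcal A(\alpha)$ is that of Herr and Sohinger [HS]: uniqueness on every rectangular torus for $\alpha>(d-1)/2$. Both [GSS] and [HS] show that their key estimate fails at the endpoint.

A separate line of work proves unconditional uniqueness for positive mixtures of factorized states, or for the nonlinear Schrödinger equation itself [CHPS, So, HS2, ALR, CHS, LZ]. In particular, Sohinger [So] reached $\alpha=1$ on the three-torus in that setting. Those results do not apply to $\mathcal A(\alpha)$, where neither positivity nor a trace-class bound is assumed.

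### 1.3 New results

**Theorem 1 (endpoint uniqueness).** On every rectangular torus, solutions of (1.1) are determined by their initial data within each of the following classes.

- **(a)** For $d\ge3$: the class $\mathcal A(\frac{d-1}2)$.
- **(b)** For $d=2$: the bosonic elements of $\mathcal A(\frac12)$.
- **(c)** For $d=2$: the class defined like $\mathcal A(\frac12)$, with $\langle\zeta_i\rangle^{1/2}$ replaced by $\langle\zeta_i\rangle^{1/2}\log^\beta(2\langle\zeta_i\rangle)$, where $\beta>\frac12$.

The class in (c) contains $\mathcal A(\alpha)$ for every $\alpha>\frac12$. Part (a) with $d=3$ answers the question of [GSS] in the class for which it was posed.

**Theorem 2 (non-uniqueness).** On every rectangular torus with $d\ge2$, (1.1) has a nonzero, smooth, bosonic, Hermitian solution that vanishes for $t\le0$ and satisfies
$$\sup_{|t|\le T}\Big(\|\gamma^{(k)}(t)\|_\alpha+\max_{j,\pm}\|\mathcal C_j^\pm\gamma^{(k+1)}(t)\|_\alpha\Big)\le C_{\alpha,T}\,e^{-c_\alpha k^3}$$
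for all $\alpha<\frac{d-1}2$ and $T<\infty$, with $c_\alpha>0$.

**Corollary.** For $d\ge3$, uniqueness holds in $\mathcal A(\alpha)$ if and only if $\alpha\ge\frac{d-1}2$. For bosonic solutions the same is true for all $d\ge2$.

The one case left undecided is $d=2$, $\alpha=\frac12$, for symmetric solutions that are not bosonic. Theorem 2 makes no claim about positive solutions or about the nonlinear Schrödinger equation.

### 1.4 Conventions

Constants may depend on $d,\theta,\lambda$. We write a *triple* with output $\xi=\xi_1-\xi_2+\xi_3$ as
$$(\xi_1,\xi_2,\xi_3)=(\xi+a,\ \xi+a+b,\ \xi+b).$$
Put $f_k=e^{it(|\eta|^2-|\eta'|^2)}\gamma^{(k)}$. Then (1.1) becomes
$$\partial_tf_k=-i\lambda\sum_j\big(\mathcal C_j^+(t)-\mathcal C_j^-(t)\big)f_{k+1}.\tag{1.3}$$
At $\eta_j=\xi$, the operator $\mathcal C_j^+(t)$ sums $e^{2ita\cdot b}f_{k+1}$ over all triples $(\eta_j,\eta'_{k+1},\eta_{k+1})$ with output $\xi$. For $\mathcal C_j^-(t)$, exchange primed and unprimed variables and conjugate the phase.

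We often use the following fact about a fixed planar lattice.

**(P)** A convex set of area $V$, symmetric about $0$, contains $O(1+V)$ primitive vectors.

Indeed, if its lattice points are collinear, at most two are primitive. Otherwise Pick's theorem bounds the number of all its lattice points by $O(V)$.

## 2. Non-uniqueness

The construction uses successive derivatives of a flat function, as in Tychonoff's example for the heat equation. It also sends a forcing term to infinite frequency, an idea used by Christ [Ch].

### 2.1 Selecting near-resonant pairs

Write $v=(v^\flat,v^\sharp)$, where $v^\flat$ consists of the first two coordinates.

**Lemma 2.1.** There is $C_0$ with the following property. Let $0\in\mathcal R\subset\mathbb L$ have at most $H$ elements, all of length at most $N/10$, and let $N\ge C_0H^8$. Then there is a random pair $(a,b)\in\mathbb L^2$ such that:

1. $N\le|a^\flat|\le|a|\le3N$, $\ 10N\le|b^\flat|\le|b|\le C_0H^2N$, and $|a\cdot b|\le C_0$.
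2. Each value of $(a,b)$ has probability at most $C_0N^{-2(d-1)}$. Each value of $a$, of $b$, or of $a+b$ has probability at most $C_0N^{-(d-1)}$.
3. Consider expressions $x+r$ with $x\in\{0,\pm a,\pm b,\pm(a+b)\}$ and $r\in\mathcal R$. Call one *admissible* if $r^\flat\ne0$, or $x=\pm(a+b)$, or $r=0\neq x$. For admissible $x+r$ and $y+r'$ with $x\ne0$,
$$|(x+r)\cdot(y+r')|\ge N^{1/2},$$
unless $r=r'=0$ and $x,y$ are $\pm a,\pm b$ in some order.

*Proof.* **Choice of $a$.** There are $\gtrsim N^2$ primitive vectors $a^\flat$ with $N\le|a^\flat|\le2N$. Discard those for which some nonzero planar lattice vector $v$ has $|v|\le\varepsilon N$ and $|v\cdot a^\flat|\le\varepsilon$. By (P), the number discarded is
$$\lesssim\sum_{0<|v|\le\varepsilon N}(1+\varepsilon N/|v|)\lesssim\varepsilon^2N^2 .$$
Fix $\varepsilon$ so small that half remain.

Let $e$ be a planar unit normal to a remaining $a^\flat$. The image of the planar lattice under $v\mapsto(v\cdot a^\flat,v\cdot e/N)$ has covolume $\sim1$ and shortest vector $\gtrsim1$. Its covering radius is therefore at most a constant $C_1\ge4$.

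Allow any $|a^\sharp|\le N$. Discard $a$ if
$$|(\pm a+r)\cdot r'|\le N^{3/4}\quad\text{or}\quad|a^\flat\wedge r'^\flat|\le N^{3/4}$$
for some $r,r'\in\mathcal R$ with $r'^\flat\neq0$. This removes $O(H^2N^{d-1/4})$ vectors, so $\sim N^d$ remain.

**Choice of $b$.** Fix a remaining $a$ and any $|b^\sharp|\le N$. For each integer $l\ge1$, complete $b^\sharp$ to $b_l\in\mathbb L$ with
$$|a\cdot b_l|\le C_1,\qquad|b_l\cdot e/N-4C_1l|\le C_1 .$$
For $l\ne l'$, the planar vector $b_l-b_{l'}$ has component at least $2C_1N$ along $\pm e$, and $O(1/N)$ along $a^\flat$. Hence, if $y\in\{0,\pm a\}$ and $r'^\flat\ne0$,
$$|(b_l-b_{l'})\cdot(y+r')|\ge N^{3/4}.$$
So each inequality in (3) with such $y,r'$, and with $x$ involving $b$, fails for at most one $l$. Choose one $l=O(H^2)$ for which they all hold. Take the uniform distribution on the resulting $\sim N^{2d-2}$ pairs. Then (1) holds.

**The other cases of (3).** If both $x$ and $y$ involve $b$, or both are $\pm a$, the product has size $\gtrsim N^2$. The case $x=\pm a$, $y=0$ holds by the choice of $a$. Up to symmetry, what remains is $y+r'=\pm a$ with $x$ involving $b$. The product then has size $\gtrsim N^2$ if $x=\pm(a+b)$. It has size at least $N^{3/4}-C_1$ if $x=\pm b$ and $r^\flat\ne0$.

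**Proof of (2).** Each $a$ occurs in $O(N^{d-2})$ pairs. Prescribing $b$ or $a+b$ places $a$ within $O(1)$ of a hyperplane or a sphere. This leaves $O(N^{d-1})$ choices. ∎

### 2.2 Approximate solutions

Let $N_j=2^{Lj^2}$, where $L$ is a large constant. We shall choose random pairs $(a_j,b_j)$ successively. Put $q_0=(\theta_1,0,\dots,0)$ and $q_j=q_{j-1}+a_j$.

At depth $n$ we use $2n+2$ labelled *leaves*, where $1\le j\le n$:

| leaf | $X$ | $Y_j$ | $Z_j$ | $Z_0$ |
|---|---|---|---|---|
| charge | $+1$ | $+1$ | $-1$ | $-1$ |
| frequency | $q_n$ | $q_{j-1}+b_j$ | $q_{j-1}+a_j+b_j$ | $0$ |

The charge of a set $S$ of leaves is the sum of their charges. Let $p(S)$ be the sum of charge times frequency over $S$. The set
$$Q_j=\{X\}\cup\{Y_i,Z_i:i>j\}$$
has charge $1$ and $p(Q_j)=q_j$. Say that $S$ *splits* $Q$ if $\emptyset\ne S\cap Q\ne Q$. Let $g(S)$ be the largest $j\ge1$ such that $S$ splits $Q_{j-1}$, or $0$ if there is none.

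If $j\ge1$ and $g(S)\le j$, then
$$p(S)=x+r,\qquad r=p(S\setminus Q_{j-1})+c\,q_{j-1},\tag{2.1}$$
where $c$ is the charge of $S\cap Q_{j-1}$. Here $x=0$ if $g(S)<j$. If $g(S)=j$, then $x$ is given by:

| $S\cap Q_{j-1}$ | $Q_j$ | $Y_j$ | $Z_j$ | $Y_j,Z_j$ | $Q_j,Z_j$ | $Q_j,Y_j$ |
|---|---|---|---|---|---|---|
| $x$ | $a_j$ | $b_j$ | $-a_j-b_j$ | $-a_j$ | $-b_j$ | $a_j+b_j$ |

The set $\mathcal R_j$ of possible remainders $r$ depends only on the earlier pairs, and has at most $2^{2j+1}$ elements. Given the earlier pairs, draw $(a_j,b_j)$ by Lemma 2.1 with $\mathcal R=\mathcal R_j$ and $N=N_j$. The lemma applies for large $L$, since inductively $|r|\le Cj2^{4j}N_{j-1}\le N_j/10$.

Let $\phi_0(t)=e^{-1/t}1_{t>0}$ and $\phi_j=\frac i{2\lambda}e^{-2ita_j\cdot b_j}\phi_{j-1}'$. Thus
$$-2i\lambda\int_0^te^{2isa_j\cdot b_j}\phi_j(s)\,ds=\phi_{j-1}(t).\tag{2.2}$$
Since $\|\phi_0^{(m)}\|_\infty\le C^m(m!)^2$ and $|a_j\cdot b_j|\le C_0$, we have $\|\phi_n\|_{C^1}\le(Cn)^{Cn}$ for $n\ge1$, with $C$ independent of $L$.

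A *tree* on a set $S$ of charge $\iota=\pm1$ is either a single leaf, or a vertex with an ordered triple of trees. In the latter case their leaf sets $S_1,S_2,S_3$ partition $S$ and have charges $\iota,-\iota,\iota$. The frequency of the tree is $\iota p(S)$. For the triple of frequencies at a vertex, $a\cdot b$ equals
$$\Omega=p(S_1\cup S_2)\cdot p(S_2\cup S_3).$$
Give $X$ the amplitude $\phi_n$ and all other leaves the amplitude $1$. Give a vertex the amplitude
$$u(t)=-i\iota\lambda\int_0^te^{2i\iota\Omega s}u_1(s)u_2(s)u_3(s)\,ds ,$$
where the $u_i$ are the amplitudes of its children.

A *$k$-forest* is a list of $k$ positive and $k$ negative trees whose leaf sets partition all the leaves. Its *contribution* is the expectation of the product of its root amplitudes times the point mass at its list of root frequencies. Let $f_{k,n}$ be the sum of these contributions. There are at most $(Cn)^{Cn}$ forests when $n\ge1$.

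The kernel $f_{k,n}$ is bosonic, finitely supported, and zero for $t\le0$. It has two further properties.

- **The equation.** By the product rule, $(f_{k,n})_k$ satisfies (1.3), except for terms in which $X$ is itself a root. These terms contain the frequency $q_n$, and $|q_n|\ge N_n/2$. At each fixed coefficient they vanish for large $n$.
- **Telescoping.** By (2.2), the forests in which $X,Y_n,Z_n$ are siblings sum to $f_{k,n-1}$. The factor $2$ accounts for the two orders of $X$ and $Y_n$. Call all other forests *new*. They sum to $f_{k,n}-f_{k,n-1}$.

**Lemma 2.2.** If a vertex has the leaf $Y_j$ as a child, then either its children's leaf sets are $Q_j,\{Z_j\},\{Y_j\}$, or $|\Omega|\ge N_j^{1/2}$.

*Proof.* Every nonempty set $S$ of charge zero has $p(S)^\flat\neq0$. If $g(S)\ge1$, this follows from (2.1) and Lemma 2.1(1). Otherwise $S$ contains all leaves, and $p(S)=q_0$.

Let $i$ be the larger of $g(S_1\cup S_2)$ and $g(S_2\cup S_3)$. Then $i\ge j$, because $\{Y_j\}$ is the intersection or a difference of these two sets. Let $S$ be either set, and apply (2.1) at index $i$.

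- If $x=0$, then $r=p(S)$.
- If $x=a_i$ or $b_i$, then $r=p(S\cup Q_{i-1})$.
- If $x=-a_i$ or $-b_i$, then $r=p(S\setminus Q_{i-1})$.

Each set displayed has charge zero, and only the last can be empty. So both expressions are admissible. The exception in Lemma 2.1(3) occurs only if the two sets are $\{Y_i,Z_i\}$ and $Q_i\cup\{Z_i\}$. The children are then $Q_i,\{Z_i\},\{Y_i\}$, which forces $i=j$. ∎

### 2.3 Proof of Theorem 2

It suffices to consider $0\le\alpha<\frac{d-1}2$. Put $\sigma=\frac{d-1}2-\alpha$, and fix $m\ge0$ and $T$.

Take a new $k$-forest at depth $n$. Let $c_j$ be the number of its roots whose leaf set has $g=j$. Let $J$ be the largest index with $c_J>0$. The set $Q_J$ lies in one tree and there are $2J+1$ other leaves, so
$$J\ge k-1.\tag{2.3}$$

**Distribution of the root frequencies.** Let $1\le j<J$. No tree contains all of $Q_j$. A root with $g=j$ is therefore disjoint from $Q_j$, and contains $Y_j$ or $Z_j$. Hence $c_j\le2$.

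Given the earlier pairs, prescribing the frequencies of these roots prescribes one of $a_j,b_j,a_j+b_j$ if $c_j=1$. It prescribes $(a_j,b_j)$ if $c_j=2$. By Lemma 2.1(2), the law $\Pi$ of the root frequencies satisfies
$$\|\Pi\|_{\ell^2}^2\le\|\Pi\|_{\ell^\infty}\le C^J\prod_{1\le j<J}N_j^{-(d-1)c_j}.$$
Also $c_J\le3$ and $c_0\le2$, and a root with $g=j$ has frequency $O(C^jN_j)$. Consequently
$$\|M^m\Pi\|_\alpha\le C_m^{1+J^2}N_J^{m+3\alpha}\prod_{1\le j<J}N_j^{-\sigma c_j}.\tag{2.4}$$

**Amplitudes.** In the algebra $C^{1/2}([-T,T])$,
$$\Big\|\int_0^te^{2i\Omega s}F(s)\,ds\Big\|_{C^{1/2}}\le C_T\langle\Omega\rangle^{-1/2}\|F\|_{C^{1/2}}.$$
Indeed, for $|\Omega|\ge1$, cutting into periods bounds the integral over an interval of length $\ell$ by $C\min(\ell,\ |\Omega|^{-1}+\ell|\Omega|^{-1/2})\|F\|_{C^{1/2}}$.

The product of the root amplitudes is thus at most $(C_Tn)^{Cn}W$, where $W=\prod_v\langle\Omega_v\rangle^{-1/2}$ is a product over all vertices.

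If $1\le j<J$ and $c_j=0$, then $Y_j$ has a parent. No tree contains $Q_{j-1}$, so Lemma 2.2 gives $|\Omega|\ge N_j^{1/2}$ at that parent. A vertex is the parent of at most two leaves $Y_j$. Therefore
$$W\le\prod_{1\le j<J,\ c_j=0}N_j^{-1/8}.$$
If $J<n$, then $Y_n$ has a parent. Since the forest is new, Lemma 2.2 also gives
$$W\le N_n^{-1/4}\qquad(J<n).\tag{2.5}$$
In all cases, then,
$$W\le(N_J/N_n)^{1/8}\prod_{1\le j<J,\ c_j=0}N_j^{-1/16}.$$

**Convergence.** Combine this with (2.4). The norm $\|M^m\cdot\|_\alpha$ of the forest's contribution is at most
$$(C_Tn)^{Cn}N_n^{-1/8}\cdot C_m^{1+J^2}N_J^{m+3\alpha+1}\prod_{1\le j<J}N_j^{-\min(\sigma,1/16)}.$$
As $N_j=2^{Lj^2}$, the factor depending on $J$ is $O(e^{-cJ^3})$. Use (2.3), and sum over forests and over $n$. It follows that $f_{k,n}$ converges in this norm, uniformly for $|t|\le T$, to a limit $f_k$ with
$$\|M^mf_k(t)\|_\alpha\le C_{m,\alpha,T}\,e^{-ck^3}.$$

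By Cauchy–Schwarz, $\|\mathcal C_j^\pm(t)f\|_\alpha\lesssim\|M^{d+1}f\|_\alpha$ uniformly in $k$, and the defining sums converge absolutely. So the limit solves (1.3) and obeys the stated bounds. It is smooth in space because $m$ is arbitrary, and then smooth in time by the equation.

**The limit is nonzero.** We have $f_{1,0}(1)(q_0;0)=e^{-1}$. New forests with $J=n$ have a root frequency of length at least $N_n/2$, so they do not affect this coefficient. By (2.5),
$$|f_1(1)(q_0;0)-e^{-1}|\le\sum_{n\ge1}(Cn)^{Cn}2^{-Ln^2/4},$$
with $C$ independent of $L$. For large $L$ this is less than $e^{-1}$.

Finally, add the adjoint solution to obtain a Hermitian one. The two solutions are supported where $\sum\eta_j-\sum\eta'_j$ equals $q_0$ and $-q_0$ respectively, so they do not cancel. ∎

## 3. Counting estimates

**Lemma 3.1.** Let $a,b\in\mathbb L$ range over two balls of radius $A\ge1$, one centred at distance $R$ from $0$. Uniformly in $\tau$, the number of pairs with $|a\cdot b-\tau|\le1$ is $O(A^{2d-2}\log2A)$. If $d=2$, it is
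$$\lesssim A^2(1+\kappa\log2A),\qquad\kappa=\frac A{A+R}.$$

*Proof.* By fixing the last $d-2$ coordinates, we may assume $d=2$. Let the ball for $b$ have centre $Re$, with $|e|=1$.

For each $b$, subtract one solution $a$ from all the others. This reduces us to $|a|\le2A$ and $|a\cdot b|\le2$. The case $a=0$ contributes $O(A^2)$. Otherwise $|a\cdot e|\lesssim\kappa|a|$. For each such $a$, subtract in $b$ in the same way. We are left with
$$0<|a|\le2A,\qquad|a\cdot e|\lesssim\kappa|a|,\qquad|b|\le2A,\qquad|a\cdot b|\le4 .$$
These conditions imply $|b\cdot e^\perp|\lesssim1+\kappa|b|$.

The case $b=0$ contributes $O(A^2)$. So do the $O(A)$ nonzero $b$ with $|b\cdot e^\perp|\lesssim1$, since each has $O(A)$ partners. In all other pairs, $a$ and $b$ lie in fixed double cones of aperture $O(\kappa)$.

Write $a=ia^*$ and $b=jb^*$, with $a^*,b^*$ primitive and $i,j\ge1$. By symmetry assume $j\le i$. Given $a^*,i,j$, (P) leaves $O(1+A/(ij^2|a^*|))$ choices of $b^*$. Summing over $j\le i\le2A/|a^*|$ gives $O(A^2/|a^*|^2)$.

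By (P) again, each cone contains $O(1+\kappa\rho^2)$ primitive vectors of length at most $\rho$. Dyadic summation gives $\sum|a^*|^{-2}\lesssim1+\kappa\log2A$. ∎

We also use a covering bound, in the spirit of [GSS]. For $b\in\mathbb L\setminus\{0\}$, $1\le\rho\le r$, and any ball $\mathcal B$ of radius $O(r)$,
$$\#\{a\in\mathcal B:|a\cdot b-\tau|\le1\}\lesssim(r/\rho)^{d-1}\,\#\{v:|v|\le\rho,\ |v\cdot b|\le2\}.\tag{3.1}$$
To see this, cover the slab, whose thickness is $O(1)$, by balls of diameter $\rho$, and take differences in each ball.

Fix an output $\xi$ and put $N=\langle\xi\rangle$. A *block* is the set of triples with $a,b\neq0$, a prescribed ordering of the lengths $|\xi_i|$, and prescribed dyadic sizes $A\le B\le D$ of the $\langle\xi_i\rangle$. Ties are broken by index. Necessarily $D\sim N+B$. In a block, the lowest entry lies in a ball of radius $O(A)$, and each other entry lies in a ball of radius $O(B)$.

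**Lemma 3.2.** A block contains $O((AB)^{d-1}\log2A)$ triples with $|a\cdot b-\tau|\le1$. If $d=2$, the number is
$$\lesssim AB\Big(1+\frac A{A+N}\log2A\Big).$$

*Proof.* If $\xi_3$ is lowest, then $b=-\xi+O(A)$. Apply (3.1) with $r=B$ and $\rho=A$, and then Lemma 3.1. The case where $\xi_1$ is lowest is symmetric.

If $\xi_2$ is lowest, then $b=-\xi-a+O(A)$. So $|a+\xi/2|^2$ lies in a fixed interval of length $O(AD)$. The same holds on the $A$-neighbourhood of the set of possible $a$.

This neighbourhood has volume $O(AB^{d-1})$. If $B\sim D$, use polar coordinates. If $B\ll D$, it lies in the intersection of a ball of radius $O(B)$ with a shell of radius $\sim D$ and thickness $O(A)$.

Hence the pairs $(a,b)$ are covered by $O((B/A)^{d-1})$ products of balls of radius $O(A)$. Apply Lemma 3.1 to each product, with $A+R\gtrsim N$. ∎

Define a measure $\mu_{\xi,\tau}$ on the triples with output $\xi$, $a,b\ne0$ and $|a\cdot b-\tau|\le1$, by giving each triple the mass
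$$\Big(\frac{N}{ABD}\Big)^{d-1}\Big(\frac DN\Big)^{1/2}\lesssim(AB)^{1-d}\Big(\frac N{N+B}\Big)^{1/2}.\tag{3.2}$$
Summing Lemma 3.2 over dyadic $A\le B$ bounds its total mass:
$$\|\mu_{\xi,\tau}\|\lesssim\log^3(2N),\qquad\text{and}\quad\|\mu_{\xi,\tau}\|\lesssim\log^2(2N)\ \text{ if }d=2.\tag{3.3}$$

## 4. Reduction of uniqueness to a tree estimate

From now on $\alpha=\frac{d-1}2$. Let $(f_k)$ be the difference of two solutions with the same data. The set of times at which all $f_k$ vanish is closed. By time translation, it suffices to show that vanishing at $0$ implies vanishing near $0$. We treat $t\ge0$; negative times are identical.

### 4.1 The Duhamel expansion

On finitely supported symmetric kernels, the terms with $a=0$ cancel between $\mathcal C_j^+(t)$ and $\mathcal C_j^-(t)$. So do the terms with $b=0$. Displaying only the variables $j$ and $k+1$, the latter are
$$\sum_vf(v,\eta_j;\eta_j',v)\quad\text{and}\quad\sum_vf(\eta_j,v;v,\eta_j'),$$
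which agree by symmetry. We may therefore insert in both operators the factor
$$\chi(a,b)=1-1_{a=0}-1_{b=0}.$$
It is supported on $\{a,b\ne0\}\cup\{a=b=0\}$. The single term $a=b=0$ is harmless in all estimates below. Let $\mathcal V(t)$ be the operator on the right of (1.3) with $\chi$ inserted.

For $0\le\delta<\delta'\le\frac14$ we have
$$\big\|\,\|M^{-\delta'}\mathcal V(t)f\|_\alpha\big\|_{L^2[0,1]}\le C_{k,\delta,\delta'}\|M^{-\delta}f\|_\alpha.\tag{4.1}$$
To prove this, use at each output the almost orthogonality bound
$$\Big\|\sum c_{ab}e^{\pm2ita\cdot b}\Big\|_{L^2[0,1]}^2\lesssim\sum_{\tau\in\mathbb Z}\Big(\sum_{|a\cdot b-\tau|\le1}|c_{ab}|\Big)^2,$$
followed by Cauchy–Schwarz. The maximal frequencies before and after a collision satisfy
$$M_{\rm in}\lesssim(D/N)M_{\rm out},\qquad M_{\rm out}\ge N.\tag{4.2}$$
The resulting multiplier is $\lesssim1+N^{-2(\delta'-\delta)}\|\mu_{\xi,\tau}\|$, which is bounded by (3.3).

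By (1.2), $f_k'=\partial_tf_k$ is integrable near $0$ in the norm $\|\cdot\|_\alpha$. By (4.1) and Minkowski's inequality, the map $G\mapsto\mathcal V(t)\int_0^tG$ extends continuously between the corresponding weighted $L^1_t$ spaces. It sends $f'_{k+1}$ to $f'_k$, by the definition of a solution. Iterating with $0=\delta_0<\dots<\delta_n=\frac14$ gives, coefficientwise,
$$f_k(t)=\lim_{K\to\infty}\int_0^t\mathcal P_n(t,s)\,1_{M\le K}f'_{k+n}(s)\,ds,\tag{4.3}$$
where
$$\mathcal P_n(t,s)=\int_{s<t_n<\dots<t_1<t}\mathcal V(t_1)\cdots\mathcal V(t_n)\,dt_1\cdots dt_n .$$

We shall prove that for $0\le t\le T\le1$, $\zeta\in\mathbb L^{2k}$, and finitely supported $G$ of order $k+n$,
$$|\mathcal P_n(t,0)G(\zeta)|\le C_{k,\zeta}\,(CT^{1/15})^n\|G\|,\tag{4.4}$$
with $C$ independent of $k,n,\zeta$. The norm and the symmetry of $G$ are those of the relevant part of Theorem 1.

This suffices. The operator $\mathcal P_n(t,s)$ differs from $\mathcal P_n(t-s,0)$ only by unimodular multipliers that preserve these symmetries. So (1.2), (4.3) and (4.4) give
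$$|f_k(t)(\zeta)|\lesssim C_{k,\zeta}(k+n)R^{k+n+1}(CT^{1/15})^n .$$
For small $T$, independent of $k$ and $\zeta$, this tends to $0$ as $n\to\infty$.

### 4.2 Forests

The following is the board game argument of [KM], in tree form. Expand each $\mathcal V(t_i)$ over $j$ and $\pm$. A term corresponds to an ordered ternary forest with $2k$ roots and $n$ vertices, together with a numbering of the vertices that increases away from the roots.

Changing the numbering only permutes the pairs $(\eta_{k+i},\eta'_{k+i})$, and this leaves $G$ unchanged. Summing over numberings therefore gives one integral for each forest, in which the time of each vertex runs from $0$ to the time of its parent. There are at most $2^{2k+3n}$ forests.

For a weight $w>0$ on $\mathbb L$, put
$$\mathfrak h=\ell^2(\mathbb L,1/w),\qquad\mathcal X=H^{3/5}(\mathbb R)\otimes\mathfrak h,\qquad\mathcal Y=H^{-1/3}(\mathbb R)\otimes\mathfrak h .$$
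All tensor products are Hilbert tensor products. For a function $U$ of three *slots* $(t_i,\xi_i)$, define
$$\mathcal N^\pm U(t,\xi)=\sum_{a,b}\chi(a,b)e^{\pm2ita\cdot b}U(t,\xi_1;t,\xi_2;t,\xi_3),\qquad\mathcal D^\pm U=\mp i\lambda\psi(t/T)\int_0^t\mathcal N^\pm U .$$
Here $\psi$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$.

The term of a forest is obtained by multiplying $G$ by $\psi(t_i)$ in each leaf slot, applying $\mathcal D^\pm$ at each vertex, and setting all root times equal to $t$. The last operation is bounded because $3/5>1/2$.

We use the standard estimate [GTV, Lemma 2.1]
$$\Big\|\psi(t/T)\int_0^tF\Big\|_{H^{3/5}}\lesssim T^{1/15}\|F\|_{H^{-1/3}}.\tag{4.5}$$
Take Fourier transforms in time and apply Cauchy–Schwarz. Since the triple convolution of $\langle\cdot\rangle^{-6/5}$ is $O(\langle\cdot\rangle^{-6/5})$, we get
$$\|\mathcal N^\pm\|^2_{\mathcal X^{\otimes3}\to\mathcal Y}\lesssim\sup_\xi\frac{\mathcal M(w)(\xi)}{w(\xi)},\tag{4.6}$$
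where
$$\mathcal M(w)(\xi)=\sup_{\tau\in\mathbb Z}\langle\tau\rangle^{-2/3}\sum_{a,b}|\chi(a,b)|\frac{w(\xi_1)w(\xi_2)w(\xi_3)}{\langle\tau-a\cdot b\rangle^{6/5}} .$$
Applying (4.5) and (4.6) at every vertex proves the following.

**Proposition 4.1.** If $\mathcal M(w)\lesssim w$, then (4.4) holds for symmetric $G$, with the norm of $\mathfrak h^{\otimes2(k+n)}$.

**Proof of Theorem 1(c).** Take $w=\langle\xi\rangle^{-1}\log^{-2\beta}(2\langle\xi\rangle)$. Since $2\beta>1$, Lemma 3.2 gives
$$\frac{\mathcal M(w)}w\lesssim1+\sum_{A\le B}\frac N{N+B}\cdot\frac{1+\frac A{A+N}\log2A}{(\log2A\,\log2B)^{2\beta}}\lesssim1 .\qquad∎$$

## 5. The endpoint for $d\ge3$

The natural weight $w_0=\langle\xi\rangle^{1-d}$ does not satisfy $\mathcal M(w_0)\lesssim w_0$. This is the obstruction found in [GSS, HS]. But a larger weight gives a smaller norm, so any $w\ge w_0$ with $\mathcal M(w)\lesssim w$ will do.

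We find such a weight in the scaling-critical Besov space for the cubic Schrödinger equation. Put $s=\frac d2-1>0$ and
$$\|w\|_*=\sup_{N\text{ dyadic}}N^s\|w\|_{\ell^2(N\le\langle\xi\rangle<2N)} .$$
Then $\|w_0\|_*<\infty$.

**Lemma 5.1.** For $w\ge0$, $\|\mathcal M(w)\|_*\lesssim\|w\|_*^3$.

*Proof.* We use the theorem of Killip and Vişan [KV, Theorem 1.1], which builds on [BD]. Together with Galilean invariance, it states that on every rectangular torus, if $p>2(d+2)/d$ and $\hat\varphi$ is supported in a cube of side $K\ge1$, then
$$\|e^{it\Delta}\varphi\|_{L^p([-1,1]\times\mathbb T)}\lesssim K^{\frac d2-\frac{d+2}p}\|\varphi\|_2 .$$
Since $d\ge3$, we may take $p<4$. Interpolation with the trivial $L^\infty$ bound gives, for some $\delta>0$,
$$\|e^{it\Delta}\varphi\|_{L^4}\lesssim K^{s/2}\big(K^{-d}\#\operatorname{supp}\hat\varphi\big)^\delta\|\varphi\|_2.\tag{5.1}$$

It follows that free solutions $u,v$ at dyadic frequencies $N\gtrsim K$ satisfy
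$$\|uv\|_{L^2([-1,1]\times\mathbb T)}\lesssim K^s\epsilon(K,N)\|u(0)\|_2\|v(0)\|_2,\qquad\epsilon(K,N)=\Big(\frac KN+\frac1K\Big)^\delta.\tag{5.2}$$
This is the strip argument of Herr, Tataru and Tzvetkov [HTT], which we recall. For $K\sim N$, use (5.1) directly. Otherwise cut the spectrum of $u$ into cubes of side $K$. Cut each cube into slabs of thickness $\max(K^2/N,1)$, perpendicular to its centre vector. Use a Schwartz time cutoff with compact Fourier support. The products with $v$ are then almost orthogonal: in space for different cubes, and in time for different slabs of one cube. Now (5.1) gives (5.2).

For $l\in\mathbb Z$ let
$$R_l(\xi)=\sum_{|a\cdot b-l|\le1}w(\xi_1)w(\xi_2)w(\xi_3).$$
Pair $R_l$ with a nonnegative $\ell^2$-normalized function at frequency $N$, and decompose the inputs dyadically. Majorize the constraint by the nonnegative Fourier transform of a bump function on $[-1,1]$. Each piece is then at most $C\int_{-1}^1\int_{\mathbb T}|u_Nu_Au_Bu_D|$, where the factors are the corresponding free solutions.

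If $B\le N$, apply (5.2) to the pairs $(N,A)$ and $(D,B)$. If $B>N$, apply it to $(D,N)$ and $(B,A)$. Uniformly in $l$,
$$N^s\|R_l\|_{\ell^2(\langle\xi\rangle\sim N)}\lesssim\|w\|_*^3\Big(\sum_{A\le B\le N}\epsilon(A,N)\epsilon(B,N)+\sum_{B>N}\sum_{A\le B}\Big(\frac NB\Big)^{2s}\epsilon(A,B)\Big)\lesssim\|w\|_*^3 .$$

Finally,
$$\mathcal M(w)^2\lesssim\sum_{\tau\in\mathbb Z}\langle\tau\rangle^{-4/3}\Big(\sum_l\langle\tau-l\rangle^{-6/5}R_l\Big)^2 .$$
Both kernels are summable, so Minkowski's inequality completes the proof. ∎

**Proof of Theorem 1(a).** Define $w_{j+1}=w_0+\varepsilon\mathcal M(w_j)$. Since $\mathcal M$ is monotone, this sequence increases. For small $\varepsilon$, Lemma 5.1 gives $\|w_j\|_*\le2\|w_0\|_*$ for all $j$. The pointwise limit $w$ is therefore finite, and $w=w_0+\varepsilon\mathcal M(w)$ by monotone convergence. Hence $w\ge w_0$ and $\mathcal M(w)\le w/\varepsilon$. Proposition 4.1 gives (4.4) with the norm $\|G\|_\alpha$. ∎

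## 6. The endpoint for $d=2$

Take $w=\langle\xi\rangle^{-1}$. By (3.3), a collision costs at most one logarithm in norm. We show that permutation symmetry divides this logarithm by the number of interchangeable slots. The idea is related to monogamy of entanglement.

Divide the triples with $a,b\neq0$ into *classes* $\mathcal S$ by prescribing:

- a dyadic $\omega$ with $\omega/2\le\langle a\cdot b\rangle<\omega$;
- arcs of length $\pi/8$ containing the directions of $a$ and of $b$;
- the ordering of the three lengths $|\xi_i|$;
- whether or not $B>A^{20}$.

The output is not prescribed. There are $O(1)$ classes for each $\omega$.

### 6.1 Replacing entries of a triple

**Lemma 6.1.** Fix $\xi$, $\tau$ and a class $\mathcal S$. Let $E$ be the set of triples in $\mathcal S$ that remain in $\mathcal S$ when one or two specified entries are replaced by fixed vectors. The following hold uniformly in those vectors.

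1. $\mu_{\xi,\tau}(E)\lesssim\omega^{1/20}\log2N$.
2. If two entries are replaced, then $\mu_{\xi,\tau}(E)\lesssim\omega^{1/20}$, unless the retained entry is the lowest and $B>A^{20}$.
3. Suppose $B>A^{20}$ on $\mathcal S$, and fix a vector $x$. Let $E'\subset\mathcal S$ consist of the triples whose middle entry is also the middle entry of some triple in $\mathcal S$ with highest entry $x$. Then $\mu_{\xi,\tau}(E')\lesssim\omega^{1/20}$.

Here lowest, middle and highest refer to length.

*Proof.* Write $\preceq$ for $\lesssim\omega^C$.

**Two lattice point bounds.** In a disc of radius $O(r)$, $r\ge1$, the set $|v\cdot z-c|\lesssim\omega$, with $v\in\mathbb L\setminus\{0\}$, has $\preceq r$ lattice points $z$. We call this a *line condition*.

A *circle condition* $||z-z_0|^2-c|\lesssim\omega$ allows only $\nu\preceq r^{2/3}$ points. Indeed, these points are covered by $\preceq r/\rho$ discs of diameter $\rho=r^{1/3}$. If $z$ and $z+v$ both satisfy the condition and $v\neq0$, the component of $z-z_0$ along $v$ is $-|v|/2+O(\omega/|v|)$. The other component is then determined, up to sign, within $O(\omega)$. So each nonzero difference occurs $\preceq1$ times. Cauchy–Schwarz gives $\nu^2\preceq(r/\rho)(\nu+\rho^2)$, which proves the claim.

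Now work in one block. Put $r_i=A$ if $\xi_i$ is lowest and $r_i=B$ otherwise, and put $r_i'=AB/r_i$. The entry $\xi_i$ lies in a disc of radius $O(r_i)$. Given $\xi_i$, the condition $|a\cdot b|\le\omega$ leaves $\preceq r_i'$ triples. For $i=2$ it is a circle condition, and leaves $\preceq(r_2')^{2/3}$.

**One entry replaced**, by $\xi+y$. If it is $\xi_3$, the new value of $a\cdot b$ is $a\cdot b+|b|^2-y\cdot b$. This imposes a circle condition on $b$, leaving $\preceq r_3^{2/3}r_3'$ triples. The case of $\xi_1$ is symmetric.

If it is $\xi_2$, the new pair is $(y-b,y-a)$, with product $a\cdot b+|y|^2-y\cdot(a+b)$. For $y\ne0$ this imposes a line condition on $\xi_2$, leaving $\preceq r_2(r_2')^{2/3}$ triples. For $y=0$, the directions of $a$ and $-b$ lie in the same arc. Then $|a||b|\lesssim\omega$, leaving $\preceq1$ triples.

In every case the count is
$$\preceq AB\cdot A^{-1/3}.\tag{6.1}$$

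**Only $\xi_i$ retained.** We claim that the count is
$$\preceq AB\cdot r_i^{-1/9}.\tag{6.2}$$
For $i=2$, the new triple imposes a circle condition on $\xi_2$, which suffices. By symmetry it remains to treat $i=1$.

The new vector $a'$ is then fixed, and $a$ satisfies a line condition with normal $a'$. So the set $\mathcal Z$ of possible $a$ has $\preceq r_1$ elements.

Every strip $|v\cdot a|\le2\omega$, with $v\in\mathbb L\setminus\{0\}$, contains $\preceq1$ points of $\mathcal Z$. Indeed, the directions of $a$ and $a'$ lie in the same arc. If the strip contains a point of $\mathcal Z$ of length $\gg\omega$, it therefore crosses the strip containing $\mathcal Z$ at an angle of at least $\pi/4$.

Apply (3.1) to count $b$, with $\rho=A^{1/2}$, and sum over $a\in\mathcal Z$. The count is
$$\preceq(r_1'/\rho)(r_1+\rho^2)\preceq A^{1/2}B .$$
This proves (6.2) if $\xi_1$ is lowest. Otherwise fix the lowest entry, in $O(A^2)$ ways. Then $a$ lies in one of the strips above or satisfies a circle condition. So the count is also $\preceq A^2B^{2/3}$. Now (6.2) follows from
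$$(A^{1/2}B)^{2/3}(A^2B^{2/3})^{1/3}=AB^{8/9}.$$

In (3), the unspecified lowest entry has $O(B^{1/10})$ possible values. Hence (6.2) gives the count $\preceq AB\cdot B^{-1/90}$.

**Summation.** Take a geometric mean of each count with the bound $AB\log2A$ from Lemma 3.2, giving the former a small exponent. For some $c>0$, this yields $\omega^{1/20}AB\cdot A^{-c}$ in (1), and $\omega^{1/20}AB\cdot B^{-c}$ in (2) and (3). Multiply by (3.2) and sum over blocks. ∎

### 6.2 The gain from symmetry

**Lemma 6.2.** Let $U$ have distinct slots $h,x_1,\dots,x_m,y_1,\dots,y_m$, and possibly others. Assume that $U$ is invariant under permutations of the $x_i$, and under permutations of the $y_j$. Let $\mathcal N^\pm$ act on $h,x_1,y_1$, in any order. Suppose that its output frequencies satisfy $\log(2\langle\xi\rangle)\le\Lambda$, where $\Lambda\ge1$. Then
$$\|M^{-1/4}\mathcal N^\pm U\|\lesssim(1+\Lambda/m)\,\|M^{-1/4}U\| .$$
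Here the output slot is measured in $\mathcal Y$ and all other slots in $\mathcal X$. The constant is independent of the number of slots.

*Proof.* Let $\mathcal N_{\mathcal S}$ be the part of $\mathcal N^\pm$ coming from a class $\mathcal S$. We use the names of slots also for their frequencies. Let $e_{ij}$ be the indicator that $h,x_i,y_j$, in the given order, form a triple in $\mathcal S$.

We shall choose functions $p_{ij}\ge0$ of these frequencies that are equivariant under both permutation groups, satisfy $\sum p_{ij}\le1$, and are positive where $e_{ij}=1$.

Let $V$ be the modulus of the time Fourier transform of $U$, weighted so that $\int V^2=\|M^{-1/4}U\|^2$. By symmetry,
$$\int p_{11}V^2\le m^{-2}\int V^2 .$$
Repeat the Cauchy–Schwarz argument for (4.6) with the additional factors $p_{11}^{\pm1/2}$. Use (4.2), and the inequality
$$\langle\tau\rangle^{-2/3}\langle\tau-a\cdot b\rangle^{-6/5}\lesssim\omega^{-1/10}\langle\tau-a\cdot b\rangle^{-11/10}\quad\text{on }\mathcal S .$$
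This gives
$$\|M^{-1/4}\mathcal N_{\mathcal S}U\|^2\lesssim\frac{\omega^{-1/10}}{m^2}\Big(\sup\int_{\mathcal S}p_{11}^{-1}\,d\mu_{\xi,\tau}\Big)\|M^{-1/4}U\|^2 .$$
The integral is over $(h,x_1,y_1)$. The supremum is over $\tau$, the permitted $\xi$, and the frequencies $x_i,y_j$ with $i,j\ge2$. We can sum over classes once we show
$$\int_{\mathcal S}p_{11}^{-1}\,d\mu_{\xi,\tau}\lesssim\Lambda^2+\omega^{1/20}(m\Lambda+m^2).\tag{6.3}$$
Below, $0/0=0$.

**Case 1: $h$ is not lowest, or $B\le A^{20}$.** Take $p_{ij}=e_{ij}/\sum_{i',j'}e_{i'j'}$. On $\mathcal S$ we have $p_{11}^{-1}=\sum e_{ij}$. The term $e_{11}$ is bounded by (3.3). The $2m-2$ terms with exactly one index equal to $1$ are bounded by Lemma 6.1(1). The remaining terms are bounded by Lemma 6.1(2). This gives (6.3).

**Case 2: $h$ is lowest and $B>A^{20}$.** Name the two groups so that $y$ is the middle entry. Let $g_{ij}$ be the indicator that $h',x_i,y_j$ form a triple in $\mathcal S$ for *some* $h'$. Put
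$$d_j=\sum_ig_{ij},\qquad Z=\sum_{i,j}\frac{e_{ij}}{d_j}\le m,\qquad p_{ij}=\frac{e_{ij}}{d_jZ}.$$
On $\mathcal S$,
$$p_{11}^{-1}=d_1Z\le Z+m\sum_{i\ge2}g_{i1}.$$
The last term has integral $O(\omega^{1/20}m^2)$, by Lemma 6.1(3). Moreover,
$$Z\le1+\sum_{j\ge2}e_{1j}+\sum_{j\ge2}\frac{\sum_{i\ge2}g_{ij}e_{ij}}{\sum_{i\ge2}g_{ij}} .$$
Each fraction is an average of the $e_{ij}$, with weights independent of the integration variables. So (3.3) and Lemma 6.1(1) bound the integral of $Z$ by $O(\Lambda^2+\omega^{1/20}m\Lambda)$. This proves (6.3). ∎

### 6.3 Proof of Theorem 1(b)

Let $G$ be bosonic of order $k+n$, $n\ge1$, and supported where $K/2<M\le K$, with $K$ dyadic. Every frequency in a forest is a signed sum of at most $2n+1$ frequencies of $G$. We may therefore take $\Lambda=\log(2(2n+1)K)$.

Let $P_s^\pm$ be the sum of the operators of all trees with $s$ vertices and root sign $\pm$:
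$$P_0^\pm g=\psi(t)g,\qquad P_s^\pm=\sum_{s_1+s_2+s_3=s-1}\mathcal D^\pm\big(P_{s_1}^\pm\otimes P_{s_2}^\mp\otimes P_{s_3}^\pm\big).$$
For a list $\mathbf s$ of *labels* $(\pm,s)$ accounting for all variables of $G$, let $U_{\mathbf s}$ be the corresponding tensor product of the $P_s^\pm$, applied to $G$. Because $G$ is bosonic, $U_{\mathbf s}$ is invariant under permutations of slots with equal labels.

By §4.2, $\mathcal P_n(t,0)G$ is the sum of the $U_{\mathbf s}$, evaluated at time $t$, over the lists of $k$ positive and $k$ negative labels with total size $n$.

**Expanding the labels.** To estimate $\|M^{-1/4}U_{\mathbf s}\|$, repeatedly expand the first slot of largest size $s$, and use the triangle inequality. After $n$ steps all sizes are zero. Sequences of choices correspond to forests, so there are at most $2^{2k+3n}$ of them.

At each step, call one child of largest size *heavy* and the other two *light*. The *type* of the step is the ordered pair of labels of its light children.

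Consider the $m$-th step of a given type. The light children from all earlier steps of that type are still present, because slots are expanded in nonincreasing order of size. Lemma 6.2 therefore applies with this $m$, and with the heavy child as $h$. By (4.5), the step costs at most $CT^{1/15}(1+\Lambda/m)$.

**The product of the costs.** Suppose that type $\pi$, with light sizes $s'$ and $s''$, occurs $\ell_\pi$ times. Put $z_\pi=c(1+s')^{-2}(1+s'')^{-2}$, with $c$ so small that the sum of $z_\pi$ over all possible types is at most $1/16$. The binomial series gives
$$\prod_{m=1}^{\ell_\pi}\Big(1+\frac\Lambda m\Big)\le z_\pi^{-\ell_\pi}(1-z_\pi)^{-\Lambda-1}\le z_\pi^{-\ell_\pi}e^{2z_\pi(\Lambda+1)} .$$
The product of the factors $1+\Lambda/m$ over all steps is thus at most
$$C^ne^{\Lambda/8}\prod_{\text{light children}}(1+s)^2 .$$

The last product is at most $C^n$, by the usual heavy–light count. A light child has at most half as many leaves as its parent. So the light subtrees with leaf count in $[2^i,2^{i+1})$ are disjoint, and there are at most $3n2^{-i}$ of them. Hence
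$$\sum_{\text{light children}}\log(1+s)\lesssim n\sum_{i\ge0}(i+1)2^{-i}\lesssim n .$$

**Conclusion.** After the last step the norm is at most $C^{k+n}K^{-1/4}\|G\|_{1/2}$. Since $e^{\Lambda/8}\le C^nK^{1/8}$, we obtain
$$|\mathcal P_n(t,0)G(\zeta)|\le C_{k,\zeta}(CT^{1/15})^nK^{-1/8}\|G\|_{1/2}.$$
Summing over dyadic $K$ proves (4.4) for bosonic $G$. This completes the proof of Theorem 1. ∎
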